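\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The classification of Cayley integral groups]{A short proof of the classification of Cayley integral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is called Cayley integral if the adjacency matrix of each of its undirected Cayley graphs has only integer eigenvalues. Klotz and Sander found the abelian groups with this property. Abdollahi and Jazaeri, and independently Ahmady, Bell and Mohar, showed that the non-abelian ones are $S_3$, $C_3\rtimes C_4$ and $Q_8\times C_2^n$ $(n\geq 0)$. We give a short self-contained proof of this classification. A single trace computation, which restricts the order of a group generated by two subgroups, replaces the spectral calculations in individual groups. The proof uses no computer, no character theory and no earlier classification.
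\end{abstract}
\maketitle

\section{\bf Introduction}

Let $G$ be a finite group and let $S$ be an inverse closed set of non-identity elements of $G$. Joining $a,b\in G$ by an edge when $ab^{-1}\in S$ gives the undirected Cayley graph $Cay(G,S)$. A graph is \emph{integral} if the eigenvalues of its adjacency matrix are integers, a notion due to Harary and Schwenk \cite{HS}. The group $G$ is \emph{Cayley integral} if $Cay(G,S)$ is integral for every such $S$. Klotz and Sander \cite{KS} introduced these groups, determined the abelian ones and asked for the others. The answer was found by Abdollahi and Jazaeri \cite[Theorem 1.1]{AJ} and independently by Ahmady, Bell and Mohar \cite[Theorem 4.2]{ABM}. Our purpose is to give a simpler proof of it.

\begin{thm}\label{main}
Up to isomorphism, the finite non-abelian Cayley integral groups are precisely
\begin{enumerate}
\item $S_3$,
\item $C_3\rtimes C_4=\seq{x,y \mid x^3=y^4=1,\ x^y=x^{-1}}$,
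\item $Q_8\times C_2^n$ with $n\geq 0$.
\end{enumerate}
\end{thm}

The argument also covers the abelian case of \cite{KS}, so it gives the whole classification.

\begin{thm}\label{all}
The finite Cayley integral groups are precisely the groups of Theorem \ref{main} and the finite abelian groups whose exponent divides $4$ or $6$.
\end{thm}

The proof in \cite{AJ} rests on the classification of cubic integral Cayley graphs \cite{AV} and on computations in {\sf GAP}. The proof in \cite{ABM} uses Burnside's $p^aq^b$ theorem and excludes a list of small groups, among them all non-abelian groups of orders $18$ and $24$. Est\'elyi and Kov\'acs \cite{EK} proved a refinement for Cayley graphs of bounded valency, using Burnside's theorem, results of R\'edei and Janko on $p$-groups, and the spectra of several particular graphs. Ma and Wang \cite{MW} proved that refinement again from the lists of cubic and quartic integral Cayley graphs, with the help of {\sf GAP}.

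Here the only graphs whose spectra we need to know are cycles. All other restrictions come from Lemma \ref{key}, on the order of the group generated by two subgroups. Besides linear algebra and elementary group theory up to Sylow's theorems, we use only the following case of the Perron--Frobenius theorem (see \cite{BH}): if a symmetric irreducible matrix with non-negative entries has all row sums equal to $d$, then $d$ is its largest eigenvalue and has multiplicity one.

Several ideas are borrowed. The plan of separating $S_3$ from the groups whose involutions are central, and of showing in the $2$-group case that cyclic subgroups are normal, is that of \cite{AJ}. Factoring out the square of an element of order $4$ occurs in \cite{EK}. Recognizing $S_3$ as a normal subgroup with trivial centralizer occurs in \cite[Proposition 2.5]{MW}. Our check that the listed groups are Cayley integral is a character-free form of the one in \cite{ABM}. Identity \eqref{quad} expresses the classical relation between the sum and the product of two projections (cf.\ \cite{H}).

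All groups below are finite. We write $C_n$ for the cyclic group of order $n$, $S_3$ for the symmetric group on three letters and $Q_8$ for the quaternion group of order $8$. The order of an element $x$ is $o(x)$, and an involution is an element of order $2$. We put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and $C_G(X)$ is the centralizer of $X$ in $G$.

\section{\bf Preliminaries}

For $X\subseteq G$ put $\widehat X=\sum_{x\in X}x\in\R G$. We identify an element of the group algebra $\R G$ with the matrix by which it acts on $\R G$ by left multiplication, taking $G$ as an orthonormal basis. Then $\widehat X$ is symmetric when $X=X^{-1}$, and $\widehat S$ is the adjacency matrix of $Cay(G,S)$.

Call a real symmetric matrix \emph{integral} if its eigenvalues are integers. By simultaneous diagonalization, \emph{sums and differences of commuting integral matrices are integral}. In particular, if $G$ is Cayley integral, then $\widehat X$ is integral for every inverse closed $X$, whether or not $1\in X$. For a subgroup $H$ of any group $G$ we have $\widehat H^2=|H|\widehat H$, so the eigenvalues of $\widehat H$ lie in $\{0,|H|\}$. If $H$ is normal, then $\widehat H$ is central in $\R G$.

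\begin{lem}[cf.\ Lemma 11 of \cite{KS} and Lemma 4.3 of \cite{ABM}]\label{basic}
Let $G$ be a group.
\begin{enumerate}
\item For $g\in G$ and $X=\{g,g^{-1}\}$, the matrix $\widehat X$ is integral if and only if $o(g)\in\{1,2,3,4,6\}$. So only these orders occur in a Cayley integral group.
\item If $G$ is Cayley integral, then so are its subgroups and quotients.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $m=o(g)$. The case $m\leq 2$ is clear. For $m\geq3$ the graph $Cay(G,X)$ is a disjoint union of $m$-cycles, with eigenvalues $2\cos(2\pi j/m)$. These are integers for $m=3,4,6$, whereas $2\cos(2\pi/m)$ lies in $(0,1)$ for $m=5$ and in $(1,2)$ for $m>6$.

(2) If $S\subseteq H\leq G$, then $Cay(G,S)$ consists of disjoint copies of $Cay(H,S)$. If $X\subseteq G/N$ is inverse closed with preimage $Y$ in $G$, then $\widehat Y$ is the Kronecker product of $\widehat X$ and the all-ones matrix of size $|N|$. So $|N|\lambda$ is an integer for every eigenvalue $\lambda$ of $\widehat X$. Being rational and an algebraic integer, $\lambda$ is an integer.
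\end{proof}

The next lemma is the main tool.

\begin{lem}\label{key}
Let $H$ and $K$ be subgroups of a Cayley integral group, of orders $h$ and $k$, with $H\cap K=1$. Let $L=\seq{H,K}$.
\begin{enumerate}
\item If $k=2$, then $|L|=2h$ or $|L|=h(h+1)$.
\item If $h=3$, $k\in\{2,3\}$ and $K$ lies in a proper normal subgroup $N$ of $L$, then $|L|=3k$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $L$ is Cayley integral, and we work in $\R L$. Put $A=\widehat H$, $B=\widehat K$ and $n=|L:H|$. The $n$ coset sums $Ax=\widehat{Hx}$ form a basis of the image $W$ of $A$, and $Aw=hw$ for $w\in W$.

Let $M$ be the matrix, in this basis, of $AB$ acting on $W$. Its $(Hx,Hy)$ entry is the number of pairs $(u,v)\in Hx\times Hy$ with $uv^{-1}\in K$. Thus $M$ is symmetric and non-negative with row sums $hk$. Its diagonal entries equal $h$ because $H\cap K=1$, and it is irreducible because $H$ and $K$ generate $L$. Also $(ABw,w)=h(Bw,w)\geq0$ for $w\in W$. So the eigenvalues of $M$ are $hk=\tau_1>\tau_2\geq\dots\geq\tau_n\geq0$, and taking the trace gives
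\begin{equation}\label{trace}
|L|=nh=hk+\tau_2+\dots+\tau_n.
\end{equation}

Let $T=A+\varepsilon B$ with $\varepsilon=\pm1$. For $w\in W$ we have $(T-h)w=\varepsilon Bw$ and, as $B^2=kB$, also $(T-\varepsilon k)Bw=ABw$. Hence
\begin{equation}\label{quad}
ABw=\varepsilon(T-\varepsilon k)(T-h)w\qquad(w\in W).
\end{equation}
So each $\tau_i$ equals $\varepsilon(\lambda-\varepsilon k)(\lambda-h)$ for some eigenvalue $\lambda$ of $T$.

The matrix $A+B=\widehat{H\cup K}+1$ is integral. Taking $\varepsilon=1$, we get $\tau_i=(h-j)(k-j)$ for an integer $j$ depending on $i$. Replacing $j$ by $h+k-j$ if necessary, we may assume that $j\leq(h+k)/2$. Since $0\leq\tau_i<hk$ for $i\geq2$, each such $i$ satisfies
\begin{equation}\label{values}
\tau_i=0\quad\text{or}\quad\tau_i=(h-j)(k-j)\ \text{ with }\ 1\leq j<\min(h,k).
\end{equation}

(1) Suppose that $r$ of the numbers $\tau_2,\dots,\tau_n$ are zero and $s$ are not. By \eqref{values} the non-zero ones equal $h-1$. So \eqref{trace} reads $(1+r+s)h=2h+s(h-1)$, that is, $rh+s=h$. Therefore $(r,s)$ is $(1,0)$ or $(0,h)$, and $n$ is $2$ or $h+1$.

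(2) As $K\leq N\neq L$, we have $H\not\leq N$, and so $H\cap N=1$. The inverse closed set $H\cup(N\setminus K)$ then has sum $A+\widehat N-B$. This matrix is integral, and $\widehat N$ is central and integral, so $A-B$ is integral. Taking $\varepsilon=-1$, we see that each $\tau_i=(h-\lambda)(k+\lambda)$ is a product of two integers with sum $k+3$. So $\tau_i=0$ or $\tau_i\geq k+2$. But for $i\geq2$, \eqref{values} gives $\tau_i\leq2(k-1)<k+2$. Hence $\tau_2=\dots=\tau_n=0$, and $|L|=3k$ by \eqref{trace}.
\end{proof}

\begin{lem}\label{three}
Every Cayley integral $3$-group is abelian.
\end{lem}

\begin{proof}
Suppose that $a$ and $b$ do not commute. Both have order $3$ by Lemma \ref{basic}, and $\seq a\cap\seq b=1$. The subgroup $\seq b$ lies in a maximal subgroup of $L=\seq{a,b}$, which is normal because $L$ is a $3$-group. By Lemma \ref{key}(2), $|L|=9$. So $L$ is abelian, a contradiction.
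\end{proof}

\begin{lem}\label{inv}
Let $t$ be an involution in a Cayley integral group $G$.
\begin{enumerate}
\item If $u$ is an involution not commuting with $t$, then $\seq{t,u}\cong S_3$.
\item Every subgroup of $G$ of order $3$, $4$ or $6$ is normalized by $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be a subgroup of order $h$ not normalized by $t$, and let $L=\seq{H,t}$. Then $t\notin H$ and $|L:H|\neq2$, so $|L|=h(h+1)$ by Lemma \ref{key}(1). For $h=2$ the group $L$ is non-abelian of order $6$, which proves (1).

If $h$ is $4$ or $6$, then $L$ has an element of order $5$ or $7$, contrary to Lemma \ref{basic}. If $h=3$, then $L$ has order $12$ and, $H$ not being normal, four Sylow $3$-subgroups. These contain eight elements of order $3$. The remaining four elements must form the only Sylow $2$-subgroup, which is therefore normal and contains $t$. Lemma \ref{key}(2) now gives $|L|=6$, a contradiction.
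\end{proof}

\begin{thm}\label{S3}
A Cayley integral group $G$ with a non-central involution $t$ is isomorphic to $S_3$.
\end{thm}

\begin{proof}
Let $g\notin C_G(t)$. If $g$ is not an involution, it has order $3$, $4$ or $6$. Then $t$ normalizes $\seq g$, whose only generators are $g^{\pm1}$, so $g^t=g^{-1}$. Thus
\begin{equation}\label{alt}
\text{for every $g\notin C_G(t)$, either $g$ or $tg$ is an involution.}
\end{equation}
In particular there is an involution $u\notin C_G(t)$. Since a group is generated by the complement of any proper subgroup, \eqref{alt} also shows that $G$ is generated by involutions. By Lemma \ref{inv}, $D=\seq{t,u}$ is isomorphic to $S_3$ and is normalized by every involution, so it is normal in $G$. Now $G$ permutes the three involutions of $D$ by conjugation, with kernel $C_G(D)$. It suffices to show that this kernel is trivial.

Let $c\in C_G(D)$. Then $cu\notin C_G(t)$, and $(tcu)^2=c^2(tu)^2\neq1$ because $(tu)^2$ does not centralize $D$. By \eqref{alt}, $cu$ is an involution, so $c^2=1$. Lemma \ref{inv}(1), applied to $t$ and $cu$, gives $1=(tcu)^3=c^3(tu)^3=c^3$. Hence $c=1$.
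\end{proof}

\section{\bf Proof of the main Theorem}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Suppose that $G$ is Cayley integral, non-abelian and not isomorphic to $S_3$. By Theorem \ref{S3} its involutions are central, and by Lemma \ref{basic} no prime other than $2$ and $3$ divides $|G|$. If $G$ had no element of order $4$, it would be the product of a central Sylow $2$-subgroup and a Sylow $3$-subgroup, and hence abelian by Lemma \ref{three}. So $G$ has elements of order $4$. For each such element $y$, the subgroup $\seq{y^2}$ is central and $G/\seq{y^2}$ is Cayley integral.

\smallskip
\emph{Case 1: $G/\seq{y^2}\cong S_3$ for some $y$ of order $4$.} Then $|G|=12$. Let $x$ have order $3$. The subgroup $\seq{x,y^2}$ is cyclic of index $2$, so $\seq x$ is normal in $G$. Since $G=\seq x\seq y$ is non-abelian, $x^y=x^{-1}$. Thus $G\cong C_3\rtimes C_4$.

\smallskip
\emph{Case 2: $G/\seq{y^2}\not\cong S_3$ for all $y$ of order $4$.} By Theorem \ref{S3} the involution $y\seq{y^2}$ is central in $G/\seq{y^2}$. This means that
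\[
y^g\in\{y,y^{-1}\}\quad\text{for all $g\in G$ and all $y$ of order $4$.}
\]
An element of order $3$ would therefore commute with $y$ and give an element of order $12$. So $G$ has exponent $4$.

We finish with the standard argument from the Dedekind--Baer theorem (cf.\ \cite[5.3.7]{R}). Any two non-commuting elements $a,b$ have order $4$ and invert each other, so
\begin{equation}\label{squares}
a^2=[a,b]=b^2.
\end{equation}
Fix such a pair. Then $Q=\seq{a,b}\cong Q_8$. Each element of $G$ conjugates $(a,b)$ to one of the four pairs $(a^{\pm1},b^{\pm1})$, and $1,a,b,ab$ realize all four. Hence $G=QE$, where $E=C_G(Q)$. If $e\in E$, then $ea$ does not commute with $b$, so \eqref{squares} gives $e^2a^2=b^2=a^2$ and $e^2=1$. Thus $E$ is an elementary abelian $2$-group. Choosing a complement $E_0$ to $E\cap Q=\seq{a^2}$ in $E$, we get $G=Q\times E_0\cong Q_8\times C_2^n$.

\smallskip
Conversely, let $G$ be one of the listed groups and let $S\subseteq G$ be inverse closed. Then $S$ is a disjoint union of sets $\{g,g^{-1}\}$, which we call \emph{blocks}. All element orders of $G$ lie in $\{1,2,3,4,6\}$, so the sum of each block is integral by Lemma \ref{basic}(1).

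In $Q_8\times C_2^n$ every conjugate of an element $g$ is $g$ or $g^{-1}$. So all block sums are central, and $\widehat S$ is integral.

If $G$ is $S_3$ or $C_3\rtimes C_4$, it has a cyclic normal subgroup $U$ of index $2$, of order $3$ or $6$ respectively. Each block inside $U$ is the set of generators of a normal subgroup of $G$, so its sum is central. Hence $\widehat{S\cap U}$ is central and integral. The set $G\setminus U$ consists of three involutions or of six elements of order $4$, so it is a union of exactly three blocks. Therefore $\widehat{S\setminus U}$ equals $R$ or $\widehat G-\widehat U-R$, where $R$ is zero or a single block sum. In either case $\widehat S$ differs from the integral matrix $\pm R$ by a central integral element, so it is integral.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{all}]
Only abelian groups remain. In such a group all block sums commute. By Lemma \ref{basic}(1), it is therefore Cayley integral exactly when all its element orders lie in $\{1,2,3,4,6\}$. Since its exponent is the order of an element, this holds exactly when the exponent divides $4$ or $6$.
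\end{proof}

\end{document}
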